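\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{mdframed}
\usepackage{hyperref}
\mdfsetup{nobreak=true}

\newcommand\M{\mathcal{M}}
\newcommand\HH{\mathcal{H}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\CC{\mathcal{C}}
\newcommand\dd{\mathrm{d}}
\newcommand\Id{\mathrm{Id}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\dv{div}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newenvironment{theorem}{\begin{mdframed}\begin{theo}}{\end{theo}\end{mdframed}}
\newenvironment{lemma}{\begin{mdframed}\begin{lemm}}{\end{lemm}\end{mdframed}}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

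\begin{document}

\title{A short proof of the almost sure asymptotics\\ for Riemannian random waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L.~Gass proved that almost every Gaussian random wave on a smooth compact
manifold, in a large or a small band, looks like a Euclidean random wave around
a random point, and that its nodal set equidistributes. We give a short proof of
both theorems. The first follows from Gaussian concentration. For the second,
the divergence theorem reduces the problem to a negative moment of the pair
$(f,\nabla f)$, which we bound by conditioning on its values at finitely many
points. No decay of correlations, rate of convergence or integral geometry is
used. The argument also applies to windows of length one on manifolds without
conjugate points.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

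\subsection{Introduction}

Salem and Zygmund \cite{SZ54} showed that the values of almost every random
trigonometric polynomial are asymptotically Gaussian. Angst and Poly \cite{AP21}
turned this into a functional limit theorem and, in the spirit of Bourgain
\cite{Bo14}, derived from it a strong law for the number of zeros. Gass
\cite{Ga23} then obtained both results for Gaussian sums of Laplace
eigenfunctions on any smooth compact manifold. This settled a question of
Zelditch \cite{Ze09} on the equidistribution of random nodal sets.

The variance of the nodal volume has been studied by Canzani and Hanin
\cite{CH20}, and recently by Stecconi and Todino \cite{ST26}. These estimates do
not give the strong law by Chebyshev's inequality. In the large band model with
$N$ eigenfunctions, the normalized variance has exact order $1/N$ \cite{ST26},
and $N$ may run through all the integers.

The proof in \cite{Ga23} has two parts. The first bounds high moments of random
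characteristic functions, using the decay of Bessel kernels and an expansion
over graphs, and obtains tightness by hypercontractivity. The second shows that
the nodal volume in a random small ball is uniformly integrable. It converts the
rate of convergence found in the first part into Wasserstein and Kolmogorov
bounds, then into negative moments, and concludes with a variant of the Crofton
formula and Rolle's theorem on a grid.

Our purpose is to prove the same theorems without these steps. We keep the
general scheme of \cite{AP21,Ga23}, namely a local limit theorem followed by
uniform integrability, but we use no result from these papers.

\subsection{Geometric and probabilistic setting}

\subsubsection{Conventions}

The letters $c,C$ denote positive constants that may change from line to line.
They never depend on the frequency $\lambda$, on points of the manifold, or on
the coefficients of the wave. The symbol $|\cdot|$ is the Euclidean norm of a
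vector or the Hilbert--Schmidt norm of a matrix. The topology of
$\CC^\infty(\R^d)$ is given by the increasing seminorms
\[
\|g\|_k:=\max_{|\alpha|\le k}\ \sup_{|v|\le k}|\partial^\alpha g(v)|,\qquad k\ge1 .
\]

\subsubsection{Geometric setting}

Throughout, $\M$ is a smooth compact Riemannian manifold of dimension $d\ge2$,
without boundary, whose volume measure $\mu$ has mass one. We fix a real
orthonormal basis $(\varphi_n)$ of $L^2(\mu)$ with
$\Delta\varphi_n=-\lambda_n^2\varphi_n$ and $\lambda_n\ge0$. We also fix any
measurable family of linear isometries $I_x:\R^d\to T_x\M$, and put
$\Phi_x=\exp_x\circ I_x$.

Let $\mathcal B_d(|v|)$ and $\mathcal S_d(|v|)$ be the Fourier transforms of the
uniform probability measures on the unit ball and on the unit sphere of $\R^d$,
and let $\sigma_d$ be the volume of that ball. H\"ormander's local Weyl law
\cite{Ho68} (see \cite[\S1]{CH18} for the derivatives) says that, uniformly in a
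neighborhood of the diagonal,
\begin{equation}\label{eq:weyl}
\begin{gathered}
\sum_{\lambda_n\le\lambda}\varphi_n(x)\varphi_n(y)
=\frac{\sigma_d\lambda^d}{(2\pi)^d}\,\mathcal B_d(\lambda\dist(x,y))+R_\lambda(x,y),\\
\nabla_x^j\nabla_y^kR_\lambda=O(\lambda^{d-1+j+k})\quad\text{for all }j,k\ge0 .
\end{gathered}
\end{equation}

\subsubsection{Probabilistic models}

The two models are treated together. In the \emph{large band} model, the window
is $W_\lambda=[0,\lambda]$ and we set $\tau=1$. In the \emph{small band} model,
it is $W_\lambda={]\lambda-\lambda^\tau,\lambda]}$ for a fixed $0<\tau<1$. Let
$N=N(\lambda)$ be the number of indices $n$ with $\lambda_n\in W_\lambda$. For
$b\in\R^N$, $x\in\M$ and $v\in\R^d$, set
\[
f_{\lambda,b}:=\frac1{\sqrt N}\sum_{\lambda_n\in W_\lambda}b_n\varphi_n,
\qquad
g^x_{\lambda,b}(v):=f_{\lambda,b}\big(\Phi_x(v/\lambda)\big).
\]
Let $(a_n)$ be independent standard Gaussian variables under a probability
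$\PP_a$. We write $a\in\R^N$ for the vector of those with
$\lambda_n\in W_\lambda$. The random wave is $f_\lambda:=f_{\lambda,a}$, and its
rescaling at $x$ is $g_\lambda^x:=g^x_{\lambda,a}$.

The limit field $g_\infty$ is the smooth centered Gaussian field on $\R^d$ with
covariance $\mathcal B_d(|u-v|)$ in the large band model and
$\mathcal S_d(|u-v|)$ in the small band model. The covariance matrix of
$(g_\infty(0),\nabla g_\infty(0))$ is $\mathrm{diag}(1,\kappa,\dots,\kappa)$,
with $\kappa=1/(d+2)$ and $\kappa=1/d$ respectively.

We need only the following standard consequences of \eqref{eq:weyl}, obtained in
the small band model by subtracting its values at the two ends of the window.
First, there are $O(\lambda^d)$ indices with $\lambda_n\le\lambda$, and for large
$\lambda$,
\begin{equation}\label{eq:N}
N\ge c\lambda^{d-1+\tau}.
\end{equation}
Second, as $\lambda\to\infty$,
\begin{equation}\label{eq:cov}
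\E_a\big[g_\lambda^x(u)g_\lambda^x(v)\big]\longrightarrow\E\big[g_\infty(u)g_\infty(v)\big]
\quad\text{in }\CC^\infty(\R^d\times\R^d),\text{ uniformly in }x\in\M .
\end{equation}
From now on $\lambda\ge\lambda_*$, where $\lambda_*$ is a sufficiently large
integer.

Although $\lambda$ is a continuous parameter, $f_\lambda$ only changes on a
discrete set. Let $\Lambda$ consist of the $\lambda\ge\lambda_*$ such that
$\lambda$ is an integer, or $\lambda$ is one of the $\lambda_n$, or (in the small
band model) $\lambda-\lambda^\tau$ is one of the $\lambda_n$. This set has
$O(R^d)$ points in $[0,R]$, so
\begin{equation}\label{eq:sum}
\sum_{\lambda\in\Lambda}\lambda^{-s}<\infty\qquad\text{for all }s>d .
\end{equation}
Moreover, if $\lambda'$ is the largest point of $\Lambda\cap[0,\lambda]$, then
\begin{equation}\label{eq:discrete}
f_\lambda=f_{\lambda'}\qquad\text{and}\qquad\lambda-1<\lambda'\le\lambda .
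\end{equation}

\subsection{Statement of the results and outline of the proofs}

The first statement is \cite[Thm.~1.1]{Ga23}, where the density of $X$ is assumed
to be bounded. The point $X$ is independent of $(a_n)$, and $\PP_X,\E_X$ refer to
$X$ alone.

\begin{theorem}\label{thm:clt}
In both models the following holds $\PP_a$-almost surely. For every random point
$X$ of $\M$ having a density with respect to $\mu$, the field $g_\lambda^X$
converges in distribution under $\PP_X$ to $g_\infty$ in $\CC^\infty(\R^d)$, as
$\lambda\to\infty$.
\end{theorem}

The second statement gathers \cite[Thms.~1.2 and 1.3]{Ga23}. Let $B\subset\R^d$
be a ball of volume one, and let
\[
\gamma:=\E\big[\HH^{d-1}(\{g_\infty=0\}\cap B)\big],
\]
where $\HH^{d-1}$ is the Hausdorff measure. By the Kac--Rice formula
\cite[Ch.~6]{AW09}, the value of this constant is
$\E|\nabla g_\infty(0)|/\sqrt{2\pi}
=\sqrt{\kappa/\pi}\;\Gamma(\frac{d+1}2)/\Gamma(\frac d2)$.

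\begin{theorem}\label{thm:nodal}
In both models, $\PP_a$-almost surely, every continuous function $h:\M\to\R$
satisfies
\[
\lim_{\lambda\to\infty}\frac1\lambda\int_{\{f_\lambda=0\}}h\,\dd\HH^{d-1}
=\gamma\int_\M h\,\dd\mu .
\]
In particular, $\HH^{d-1}(\{f_\lambda=0\})/\lambda\to\gamma$ almost surely.
\end{theorem}

Theorem \ref{thm:clt} is proved in Section \ref{sec:clt}. The average over $x$ of
a Lipschitz function of $g_\lambda^x$ is an $O(N^{-1/2})$-Lipschitz function of
$a$, so it concentrates. Combining Gaussian concentration with local estimates at
the scale of the wavelength goes back to Nazarov and Sodin \cite{NS09}. A related
limit theorem for random superpositions is proved by ergodicity in \cite{ABL18}.

Theorem \ref{thm:nodal} is proved in Section \ref{sec:nodal}. We express the
nodal volume as the integral over $\M$ of an explicit function of
$(f_\lambda,\nabla f_\lambda,\nabla^2f_\lambda)$. This identity is due to Angst
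and Poly \cite{AP20} on the torus and to Jubin \cite{Ju19} on manifolds. It is
used in \cite{AP20} to prove a strong law for stationary processes on the line,
and it is mentioned in \cite{Ga23} as another way to reduce to nodal volumes in
small balls. We apply Theorem \ref{thm:clt} directly to the integrand, which is
large only where $(f_\lambda,\nabla f_\lambda/\lambda)$ is small or
$\nabla^2f_\lambda/\lambda^2$ is large.

The main step is Lemma \ref{lem:cond}, which controls the first possibility. By
orthogonality of the eigenfunctions, conditioning on
$(f_\lambda,\nabla f_\lambda/\lambda)$ at any $m$ points leaves this vector
uniformly non-degenerate outside a set of volume $O(m/N)$. Successive
conditioning is a classical way to bound moments of local times \cite{Be73}, and
our estimate is similar in spirit to Gaussian decoupling inequalities
\cite{KLS82}. The Hessian is handled by the usual concentration argument for
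$L^q$ norms \cite{ShZ03,BL13}.

The proof does not give the by-products of \cite{Ga23} on higher moments of the
nodal volume. On the other hand, it needs no rate in \eqref{eq:cov}. For this
reason it extends to the monochromatic model, which \cite{Ga23} leaves open. The
few changes are given in Appendix \ref{app:mono}.

\begin{theorem}\label{thm:mono}
Let $W_\lambda={]\lambda-1,\lambda]}$, and assume \eqref{eq:N} with $\tau=0$ and
\eqref{eq:cov} with the kernel $\mathcal S_d$. Then the conclusions of Theorems
\ref{thm:clt} and \ref{thm:nodal} hold.
\end{theorem}

These assumptions are satisfied if $\M$ has no conjugate points, because the
bounds on $R_\lambda$ in \eqref{eq:weyl} then improve by a factor
$1/\log\lambda$ \cite{Ke19}.

\section{Salem--Zygmund CLT by concentration}\label{sec:clt}

\subsection{Lipschitz and concentration estimates}

We start with an averaged form of Bernstein's inequality.

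\begin{lemma}\label{lem:sob}
Fix $k\ge1$. For all sufficiently large $\lambda$ and all $b\in\R^N$,
\[
\int_\M\|g^x_{\lambda,b}\|_k^2\,\dd\mu(x)\le C\,\frac{|b|^2}{N}.
\]
\end{lemma}

\begin{proof}
Write $f=f_{\lambda,b}$, and suppose that $k/\lambda$ is less than half the
injectivity radius. By compactness, the metric in normal coordinates, its inverse
and their derivatives are bounded uniformly in the center and the frame. The
Sobolev inequality on the Euclidean ball of radius $k$ therefore gives
\[
\|g^x_{\lambda,b}\|_k^2
\le C\sum_{|\alpha|\le k+d}\int_{|v|\le k}|\partial^\alpha g^x_{\lambda,b}|^2\,\dd v
\le C\lambda^d\sum_{j\le k+d}\lambda^{-2j}\int_{B(x,k/\lambda)}|\nabla^jf|^2\,\dd\mu .
\]
Balls of radius $k/\lambda$ have volume $O(\lambda^{-d})$. By Fubini's theorem,
the integral in $x$ is thus at most
$C\sum_{j\le k+d}\lambda^{-2j}\|\nabla^jf\|_{L^2}^2$. Since the frequencies of
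$f$ are at most $\lambda$, elliptic regularity gives
\[
\|\nabla^jf\|_{L^2}\le C\|(1-\Delta)^{j/2}f\|_{L^2}\le C\lambda^j\|f\|_{L^2}
=C\lambda^j\,|b|/\sqrt N.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:conc}
For $\lambda\in\Lambda$, let $\Psi_\lambda:\R^N\to\R$ have Lipschitz constant
$L_\lambda=O(\lambda^{-\varepsilon})$, where $\varepsilon>0$. Then
$\Psi_\lambda(a)-\E_a[\Psi_\lambda(a)]\to0$ along $\Lambda$, almost surely.
\end{lemma}

\begin{proof}
The Gaussian concentration inequality \cite[Thm.~5.6]{BLM13} states that
\[
\PP_a\big(|\Psi_\lambda(a)-\E_a[\Psi_\lambda(a)]|>t\big)\le2e^{-t^2/(2L_\lambda^2)} .
\]
For each $t>0$ this is summable by \eqref{eq:sum}, and the Borel--Cantelli lemma
applies.
\end{proof}

\subsection{Convergence in distribution}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
By \eqref{eq:discrete}, we have $g_\lambda^x(v)=g_{\lambda'}^x(tv)$ with
$t=\lambda'/\lambda\to1$. The map $(g,t)\mapsto g(t\,\cdot)$ is continuous on
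$\CC^\infty(\R^d)\times\R$, so it is enough to work along $\Lambda$.

Suppose first that $X$ has a fixed bounded density $h$. Under the product
$\PP_a\otimes\PP_X$, the finite dimensional distributions of $g_\lambda^X$
converge to those of $g_\infty$, by \eqref{eq:cov}. By Lemma \ref{lem:sob}, each
seminorm $\|g_\lambda^X\|_k$ is bounded in probability, which gives tightness by
the Arzel\`a--Ascoli theorem. Hence $g_\lambda^X$ converges in distribution to
$g_\infty$ under $\PP_a\otimes\PP_X$.

Let $F:\CC^\infty(\R^d)\to[0,1]$ be Lipschitz for some seminorm $\|\cdot\|_k$,
and put $\Psi_\lambda(b)=\E_X[F(g^X_{\lambda,b})]$. By linearity in $b$, the
Cauchy--Schwarz inequality and Lemma \ref{lem:sob},
\[
|\Psi_\lambda(b)-\Psi_\lambda(b')|
\le C\int_\M\|g^x_{\lambda,b-b'}\|_k\,\dd\mu(x)\le\frac C{\sqrt N}\,|b-b'| .
\]
We have just seen that $\E_a[\Psi_\lambda(a)]\to\E[F(g_\infty)]$. Lemma
\ref{lem:conc} then shows that, almost surely,
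\begin{equation}\label{eq:test}
\int_\M F(g_\lambda^x)\,h(x)\,\dd\mu(x)\longrightarrow\E[F(g_\infty)] .
\end{equation}

It remains to choose a single null set. Let $\mathcal F$ be the countable family
of finite maxima of the functions
\[
g\mapsto\min\big(1,(2-k\|g-g_0\|_k)_+\big),
\]
where $k\ge1$ and $g_0$ lies in a countable dense subset of $\CC^\infty(\R^d)$.
Almost surely, \eqref{eq:test} holds for all $F\in\mathcal F$ and all $h$ in a
countable $L^1$-dense set of bounded densities. Since $0\le F\le1$, it then holds
for every density. The indicator of any nonempty open set $U$ is an increasing
limit of elements of $\mathcal F$, so
$\liminf\PP_X(g_\lambda^X\in U)\ge\PP(g_\infty\in U)$. The portmanteau theorem
concludes the proof.
\end{proof}

\section{Almost sure asymptotics of the nodal measure}\label{sec:nodal}

\subsection{A closed representation formula}

For $g\in\CC^\infty(\R^d)$, write $y=g(0)$, $w=\nabla g(0)$, $H=\nabla^2g(0)$ and
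$\eta=\sqrt{y^2+|w|^2}$. Define
\[
G(g):=\frac{\sgn(y)}2\left(\frac{y|w|^2+\langle Hw,w\rangle}{\eta^3}-\frac{\tr H}\eta\right)
\]
if $y\ne0$, and $G(g)=0$ otherwise. The function $G$ is continuous at every $g$
with $g(0)\neq0$, and when $\eta>0$,
\begin{equation}\label{eq:G}
|G(g)|\le1+\sqrt d\,\frac{|H|}\eta .
\end{equation}
The next lemma is the formula of \cite{AP20,Ju19} with a test function inserted.

\begin{lemma}\label{lem:div}
Let $f,h$ be smooth functions on $\M$, and assume that $f$ and $\nabla f$ have no
common zero. Put $g^x(v)=f(\Phi_x(v/\lambda))$ and
$V=\nabla f/\sqrt{\lambda^2f^2+|\nabla f|^2}$. Then
\[
\frac1\lambda\int_{\{f=0\}}h\,\dd\HH^{d-1}
=\int_\M G(g^x)\,h(x)\,\dd\mu(x)
-\frac1{2\lambda}\int_\M\sgn(f)\,\langle V,\nabla h\rangle\,\dd\mu .
\]
The same holds on $\R^d$ if $h$ has compact support.
\end{lemma}

\begin{proof}
The field $V$ is smooth, and on $\{f=0\}$ it is the unit normal pointing into
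$\{f>0\}$. The divergence theorem on $\{f>0\}$ and on $\{f<0\}$ gives
\[
2\int_{\{f=0\}}h\,\dd\HH^{d-1}
=-\int_\M\sgn(f)\big(h\dv V+\langle V,\nabla h\rangle\big)\,\dd\mu .
\]
The Christoffel symbols vanish at the center of normal coordinates. Hence the
triple $(y,w,H)$ of $g^x$ is $(f,\lambda^{-1}\nabla f,\lambda^{-2}\nabla^2f)(x)$,
read in the frame $I_x$. We have $V=w/\eta$, $\dv w=\lambda\tr H$ and
$\nabla\eta=\lambda(yw+Hw)/\eta$. It follows that
$-\sgn(f)\dv V=2\lambda\,G(g^x)$ at $x$.
\end{proof}

\subsection{Reduction to a moment bound}

The following estimate is proved in Sections \ref{sec:neg} and \ref{sec:hess}.

\begin{theorem}\label{thm:ui}
There is an exponent $r>1$ such that, $\PP_a$-almost surely,
\[
\limsup_{\lambda\in\Lambda,\ \lambda\to\infty}\ \int_\M|G(g_\lambda^x)|^r\,\dd\mu(x)<\infty .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:nodal}]
By \eqref{eq:discrete} we may again work along $\Lambda$. Bulinskaya's lemma
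\cite[Prop.~6.11]{AW09} states that a $\CC^1$ random map from an open subset of
$\R^d$ to $\R^{d+1}$, with uniformly bounded one-point densities, has almost
surely no zero. It applies to $(g_\infty,\nabla g_\infty)$ and, by
\eqref{eq:cov}, to $(f_\lambda,\nabla f_\lambda)$ in charts. So Lemma
\ref{lem:div} applies almost surely to $g_\infty$ and to all the $f_\lambda$ with
$\lambda\in\Lambda$.

Fix coefficients $(a_n)$ for which this is the case and for which Theorems
\ref{thm:clt} and \ref{thm:ui} hold. Let $X$ have a smooth density $h$. Since
$g_\infty(0)\neq0$ almost surely, $G(g_\lambda^X)$ converges in distribution to
$G(g_\infty)$. It is also eventually bounded in $L^r(\PP_X)$, so $G(g_\infty)$ is
integrable and the expectations converge. As $|V|\le1$, Lemma \ref{lem:div} gives
\begin{equation}\label{eq:limit}
\frac1\lambda\int_{\{f_\lambda=0\}}h\,\dd\HH^{d-1}
\longrightarrow\E[G(g_\infty)]\int_\M h\,\dd\mu .
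\end{equation}
By linearity this holds for every smooth $h$. The case $h=1$ bounds the total
masses, so \eqref{eq:limit} extends to continuous $h$ by uniform approximation.

To identify the constant, apply Lemma \ref{lem:div} on $\R^d$ with $f=g_\infty$
and $\lambda=1$, and take expectations. By stationarity, the vector
$\E[\sgn(f)V]$ does not depend on the point. Since $\int\nabla h=0$, the last
term vanishes, and
\[
\E\int_{\{g_\infty=0\}}h\,\dd\HH^{d-1}=\E[G(g_\infty)]\int_{\R^d}h(v)\,\dd v
\qquad\text{for all }h\in\CC_c^\infty(\R^d).
\]
The mean nodal measure of $g_\infty$ is therefore $\E[G(g_\infty)]$ times the
Lebesgue measure. Evaluating it on $B$ gives $\E[G(g_\infty)]=\gamma$.
\end{proof}

\subsection{Negative moment estimates for the first jet}\label{sec:neg}

For given $\lambda$ and $x$, define a linear map $J_x:\R^N\to\R^{d+1}$ by
\[
J_xb:=\big(g^x_{\lambda,b}(0),\nabla g^x_{\lambda,b}(0)\big).
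\]
We use two properties of these maps: for some constant $c_0>0$,
\begin{equation}\label{eq:J}
J_xJ_x^*\ge2c_0\,\Id
\qquad\text{and}\qquad
\int_\M|J_xb|^2\,\dd\mu(x)\le\frac{2|b|^2}N .
\end{equation}
The first follows from \eqref{eq:cov}, because $J_xJ_x^*$ is the covariance
matrix of $J_xa$. The second holds because, by Green's formula, the integral
equals $N^{-1}\sum(1+\lambda_n^2/\lambda^2)\,b_n^2$.

Fix $0<p<d+1$. A Gaussian vector $Z$ in $\R^{d+1}$, with any mean and with
covariance at least $c_0\Id$, has density at most $(2\pi c_0)^{-(d+1)/2}$.
Integrating $|z|^{-p}$ over a ball, we get for every $T>0$
\begin{equation}\label{eq:gauss}
\E\big[|Z|^{-p}\,\one_{\{|Z|^{-p}>T\}}\big]\le C\,T^{1-(d+1)/p},
\qquad\text{and hence}\qquad\E\big[|Z|^{-p}\big]\le C .
\end{equation}

\begin{lemma}\label{lem:cond}
Let $m\ge1$ be an integer, let $T=N/m$, and set
\[
S:=\int_\M Y_x\,\dd\mu(x),\qquad\text{where}\qquad Y_x:=\min\big(|J_xa|^{-p},T\big).
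\]
Then $\E_a[S^m]\le C_0^m$, for a constant $C_0$ independent of $m$ and $\lambda$.
\end{lemma}

\begin{proof}
Fix $0\le j<m$ and points $x_1,\dots,x_j\in\M$. Let $P$ be the orthogonal
projection of $\R^N$ onto the span of the rows of $J_{x_1},\dots,J_{x_j}$, so
that $Y_{x_1},\dots,Y_{x_j}$ are functions of $Pa$. Let $(e_i)$ be an orthonormal
basis of this span. It has at most $(d+1)m$ elements. Put
\[
\rho(x):=\tr(J_xPJ_x^*)=\sum_i|J_xe_i|^2,
\qquad A:=\{x\in\M:\rho(x)>c_0\}.
\]
By \eqref{eq:J}, $\int\rho\,\dd\mu\le2(d+1)m/N$. Markov's inequality then gives
\begin{equation}\label{eq:bad}
T\mu(A)\le C .
\end{equation}

Now let $x\notin A$. The vectors $Pa$ and $a-Pa$ are independent. Conditionally
on $Pa$, the vector $J_xa$ is therefore Gaussian with covariance
\[
J_xJ_x^*-J_xPJ_x^*\ge\big(2c_0-\rho(x)\big)\Id\ge c_0\,\Id ,
\]
and \eqref{eq:gauss} gives $\E_a[Y_x\mid Pa]\le C$. For $x\in A$ we simply use
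$Y_x\le T$. Integrating in $x$, we obtain
\[
\E_a[S\mid Pa]\le C+T\mu(A)\le C_0 ,
\]
and consequently
\[
\E_a[Y_{x_1}\cdots Y_{x_j}\,S]\le C_0\,\E_a[Y_{x_1}\cdots Y_{x_j}] .
\]
Integration in $x_1,\dots,x_j$ yields $\E_a[S^{j+1}]\le C_0\,\E_a[S^j]$, and the
lemma follows by induction on $j$.
\end{proof}

\begin{lemma}\label{lem:neg}
There is an exponent $p>1$ such that, almost surely,
$\int_\M|J_xa|^{-p}\,\dd\mu(x)\le C$ for all sufficiently large
$\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
Choose $p>1$ so close to $1$ that
\[
s:=\Big(1+\frac\tau2\Big)\Big(\frac{d+1}p-1\Big)>d ,
\]
and take $m=\lceil\lambda^{\tau/2}\rceil$ in Lemma \ref{lem:cond}. Since $d\ge2$,
\eqref{eq:N} gives $T=N/m\ge c\lambda^{1+\tau/2}$. By \eqref{eq:gauss}, the
nonnegative variable $S':=\int_\M|J_xa|^{-p}\dd\mu(x)-S$ has expectation at most
$CT^{1-(d+1)/p}\le C\lambda^{-s}$. Markov's inequality for $S^m$ and for $S'$
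gives
\[
\PP_a\big(S+S'>2C_0+1\big)\le2^{-m}+C\lambda^{-s}.
\]
This is summable over $\Lambda$ by \eqref{eq:sum}, and we conclude with the
Borel--Cantelli lemma.
\end{proof}

\subsection{Positive moment estimates for the Hessian}\label{sec:hess}

Let $H_x$ be the linear map $b\mapsto\nabla^2g^x_{\lambda,b}(0)$.

\begin{lemma}\label{lem:hess}
Fix $q\ge2$. Almost surely, $\int_\M|H_xa|^q\,\dd\mu(x)\le C$ for all
sufficiently large $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
Consider the seminorm $\Psi_\lambda(b)=\big(\int_\M|H_xb|^q\dd\mu(x)\big)^{1/q}$.
By \eqref{eq:cov}, $\E_a|H_xa|^2\le C$. Since $H_xa$ is Gaussian, this gives
$\E_a|H_xa|^q\le C$, and so $\E_a[\Psi_\lambda(a)]\le C$. It also gives
$|H_xb|\le C|b|$, because $\E_a|H_xa|^2$ is the squared Hilbert--Schmidt norm of
$H_x$. Using Lemma \ref{lem:sob} with $k=2$, we find
\[
\Psi_\lambda(b)^q\le C|b|^{q-2}\int_\M|H_xb|^2\,\dd\mu(x)\le C\,\frac{|b|^q}N .
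\]
Thus $\Psi_\lambda$ is $CN^{-1/q}$-Lipschitz, and Lemma \ref{lem:conc} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ui}]
Take $p>1$ from Lemma \ref{lem:neg}, and $q\ge2$ so large that
$\frac1r:=\frac1p+\frac1q<1$. By \eqref{eq:G} and H\"older's inequality in the
variable $x$,
\[
\|G(g_\lambda^x)\|_{L^r(\mu)}
\le1+\sqrt d\;\big\||H_xa|\big\|_{L^q(\mu)}\,\big\||J_xa|^{-1}\big\|_{L^p(\mu)} .
\]
Lemmas \ref{lem:neg} and \ref{lem:hess} bound the right-hand side.
\end{proof}

This completes the proofs of Theorems \ref{thm:clt} and \ref{thm:nodal}.

\appendix

\section{Proof of the monochromatic extension}\label{app:mono}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Define $\Lambda$ as in the small band model, with $\tau=0$. Outside Lemma
\ref{lem:neg}, the lower bound \eqref{eq:N} was only used to apply Lemma
\ref{lem:conc}, and $N\ge c\lambda$ is enough for that. So only Lemma
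\ref{lem:neg} needs a proof. If $d\ge3$, then $N\ge c\lambda^2$, and the proof
above works with $\tau$ replaced by $1$ in the choice of $p$ and $m$.

Let $d=2$. Sogge's estimate \cite{So88} states that
$\|u\|_{L^6}\le C\lambda^{1/6}\|u\|_{L^2}$ whenever the frequencies of $u$ lie in
$]\lambda-1,\lambda]$. Apply it to $f=f_{\lambda,b}$ and to
$\lambda^{-2}\Delta f$. Together with the elliptic estimate
$\lambda^{-1}\|\nabla f\|_{L^6}\le C(\|f\|_{L^6}+\lambda^{-2}\|\Delta f\|_{L^6})$,
it gives
\[
\int_\M|J_xb|^6\,\dd\mu(x)\le C\lambda N^{-3}|b|^6\le C\lambda^{-2}|b|^6 .
\]
In the proof of Lemma \ref{lem:cond}, the triangle inequality in $L^3$ now yields
\[
\mu(A)\le c_0^{-3}\int_\M\rho^3\,\dd\mu\le Cm^3\lambda^{-2}.
\]
The value of $T$ enters that proof only through \eqref{eq:bad}, which therefore
holds for $m=\lceil\lambda^{1/6}\rceil$ and $T=\lambda^{3/2}$. With these choices
and $p=6/5$, the probability in the proof of Lemma \ref{lem:neg} is at most
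$2^{-m}+C\lambda^{-9/4}$. This is summable by \eqref{eq:sum}.
\end{proof}

\end{document}
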